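\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\bD}{\mathbf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\se}{\mathsf e}
\newcommand{\Et}{\mathcal E_{\rm tot}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
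\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Harmonic chain with velocity flips]{Optimal hydrodynamic limit and
non-equilibrium fluctuations for the harmonic chain with velocity flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a harmonic chain of $n$ oscillators, pinned or unpinned, whose
velocities change sign at random times. For every initial configuration we show
that the empirical energy profile stays within distance $O(n^{-1/2})$ of the
solution of the hydrodynamic equations, uniformly on bounded intervals of
diffusive time. The constant depends on the configuration only through its
energy per particle. The rate is optimal: we prove that the rescaled error
converges to the Gaussian process of linearized fluctuating hydrodynamics. Large
energies are controlled by a delocalization estimate for the random flow, which
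follows from a Nash inequality for its tensor powers.
\end{abstract}

\maketitle

\section{Introduction}

Chains of oscillators perturbed by an energy conserving noise are among the few
mechanical models from which the heat equation can be derived. The usual route
to a hydrodynamic limit goes through entropy \cite{GPV,Yau}. For these chains it
is obstructed by large energies: the current grows as fast as the energy, and
entropy does not control its square. Bernardin \cite{B07} got around the obstacle
for one value of the intensity of a particular noise. For the unpinned harmonic
chain with velocity flips, Simon \cite{S13} applied the relative entropy method
under the moment bounds $\E\sum_xe_x^k\le (Ck)^kn$. The proof of these bounds
turned out to be incomplete, and they are described as a conjecture in
\cite{KOS18}.

More is known about the \emph{expected} energy profile of the harmonic chain with
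flips. Its diffusive limit is obtained in \cite{L14,LMN} for the pinned chain and
in \cite{KOS18} for the unpinned one. The work closest to ours is the recent
article of Komorowski, Olla and Simon \cite{KOS26}, which proves a law of large
numbers. It concerns the pinned chain and the time integrated profile, and gives
no rate. It also requires a bound on the fourth moment of the Fourier transform
of the initial data, which fails, for instance, when the energy sits in a single
mode. The unpinned case is left open there. Equations for the fluctuations around
the limit were derived formally in \cite{BKLL}. For the related model of
Bernardin and Stoltz, non-equilibrium fluctuations of the volume are obtained in
\cite{GHM}.

In this article we treat the pinned and the unpinned chain together, for every
intensity of the noise and for \emph{arbitrary} initial data. We prove:
\begin{itemize}
\item the hydrodynamic limit, uniformly in time and with rate $n^{-1/2}$
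(Theorem \ref{thm:rate}). It contains the law of large numbers of \cite{KOS26},
without the fourth moment hypothesis (Corollary \ref{cor:lln});
\item the central limit theorem out of equilibrium for the energy and, in the
unpinned case, jointly for the volume (Theorem \ref{thm:clt}). It shows that the
rate is optimal;
\item the moment bounds of \cite{S13} for local Gibbs states with a Lipschitz
volume profile (Proposition \ref{prop:gibbs}).
\end{itemize}

The main new estimate is Theorem \ref{thm:deloc}. The dynamics is a random
orthogonal flow, and we show that by time $s\le n^2$ it spreads any initial
energy over at least $\sqrt s$ sites, in the sense of all moments. The moments of
a given order form a tensor which solves a linear equation with degenerate
dissipation. We combine the modified norm of \cite{DMS} with a Nash inequality,
as is done for kinetic equations in \cite{BDMMS}. Nash's method was applied to
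the moments of another orthogonal flow, that of the eigenvectors of a random
matrix, in \cite{MY}. The normalization of moments in \eqref{eq:F} is that of
\cite{GKR,BY}. Here the noise alone moves no energy, and the rotations that
produce the Dirichlet form appear as commutators of the local pieces of the
Hamiltonian flow. We also use a fluctuation--dissipation identity as in
\cite{BKLL,S13}, the splitting of the energy into mechanical and thermal parts
from \cite{KOS18}, and a pathwise version of the renewal equation of \cite{L14}.

We consider only nearest neighbour chains with flips. Noises that exchange
velocities, and higher dimensions, are not treated.

\subsection*{Organization of the paper}
Section \ref{sec:main} contains the model and the results. In Section
\ref{sec:strategy} we reduce the hydrodynamic limit to the delocalization
estimate and to a replacement of local quadratic functions. These are proved in
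Sections \ref{sec:deloc} and \ref{sec:repl}, after some auxiliary bounds in
Section \ref{sec:aux}. Section \ref{sec:clt} deals with the fluctuations.
Estimates of the mean flow are proved in Appendix \ref{app:K}, and local Gibbs
states are the subject of Appendix \ref{app:gibbs}.

\section{Preliminaries and formulation of the main results}\label{sec:main}

\subsection{Random flip model}
Fix $\om_0\ge0$ and $\ga>0$. Let $\T=\R/\Z$ and $\T_n=\Z/n\Z$, with $n\ge3$. Write
$\nabla f_x=f_{x+1}-f_x$ and $\Delta f_x=f_{x+1}+f_{x-1}-2f_x$. The dynamics is
\begin{equation}\label{eq:dyn}
\dd q_x=p_x\,\dd s,\qquad
\dd p_x=(\Delta q_x-\om_0^2q_x)\,\dd s-2p_x(s-)\,\dd N_x(s),\qquad x\in\T_n,
\end{equation}
where the $N_x$ are independent Poisson processes of intensity $\ga$. We put
$\tilde N_x(s)=N_x(s)-\ga s$ and $r_x=q_x-q_{x-1}$. If $\om_0=0$ the equations
close in the variables $(r,p)$. We then take these as the configuration, with no
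constraint on $\sum_xr_x$. The letters $s,\tau$ denote microscopic times, and $t$
denotes macroscopic time, $s=n^2t$. A horizon $t_*>0$ is fixed throughout.

\subsection{Energy functional and macroscopic equations}
The energy of site $x$ is $e_x=\frac12(p_x^2+\om_0^2q_x^2+r_x^2)$, and
$\Et=\frac1n\sum_xe_x$ is conserved. For a function $\vp$ on $\T$ we write
$\vp_x=\vp(x/n)$. The empirical measures of energy and volume are
\[
\cE^n_t(\vp)=\frac1n\sum_x\vp_x\,e_x(n^2t),\qquad
\cR^n_t(\vp)=\frac1n\sum_x\vp_x\,r_x(n^2t).
\]
Let $\beta\in(0,1]$ solve $\beta^{-1}-\beta=\om_0$, and put
$\bD=\beta^2/(4\ga)$. The macroscopic equations are
\begin{equation}\label{eq:pde}
\partial_t\rho=\frac1{2\ga}\partial_{uu}\rho,\qquad
\partial_t\se=\bD\,\partial_{uu}\Big(\se+\frac{\rho^2}2\Big),
\end{equation}
and $T=\se-\rho^2/2$ is the temperature. \emph{In the pinned case $\om_0>0$ we
set $\rho\equiv0$, and all statements about the volume are to be omitted.} For
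$\rho_0\in L^2(\T)$ and a finite measure $\se_0$, the system is solved mode by
mode, and the solution is smooth for $t>0$.

\begin{remark}
With $\om(k)=(\om_0^2+4\sin^2\pi k)^{1/2}$ one has
$\bD=(8\pi^2\ga)^{-1}\int_\T(\om')^2\dd k$. This agrees with \cite{KOS18}, and
with \cite{S13}, where the flip rate is $\ga/2$. The constant printed in
\cite{KOS26} is twice as large, and corresponds to flips of rate $\ga/2$.
\end{remark}

Let $\vp^\eta(u)=e^{2\pi i\eta u}$, $\eta\in\Z$. We measure distances with
$\|f\|_{H^{-4}}^2=\sum_\eta(1+|\eta|)^{-8}|f(\vp^\eta)|^2$. We have not optimized
the Sobolev exponent.

\subsection{Initial data}
Given an initial configuration, let $(\rho^n,\se^n)$ be the solution of
\eqref{eq:pde} with
\[
\se^n(0)=\cE^n_0,\qquad
\rho^n(0)=\sum_{|\eta|<n/2}\cR^n_0(\vp^{-\eta})\,\vp^\eta
\]
(and $\rho^n\equiv0$ if $\om_0>0$). Note that $\|\rho^n(t)\|_{L^2}^2\le2\Et$.
Theorem \ref{thm:rate} requires no hypothesis. To have a limit as $n\to\infty$ we
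need only the convergence of the initial profiles.

\begin{assumption}\label{ass}
The initial configurations are independent of the Poisson processes. There are a
deterministic finite measure $\se_0$ and a deterministic $\rho_0\in L^2(\T)$ such
that $\cE_0^n(\vp)\to\int\vp\,\dd\se_0$ and $\cR^n_0(\vp)\to\int\vp\rho_0\,\dd u$
in probability, for all $\vp\in C(\T)$.
\end{assumption}

Under this assumption $(\rho,\se)$ denotes the solution of \eqref{eq:pde} with
data $(\rho_0,\se_0)$.

\subsection{Statements of the main results}

\begin{theorem}\label{thm:rate}
There is $C=C(\om_0,\ga,t_*)$ such that, for all $n$ and every deterministic
initial configuration,
\[
\E\sup_{t\le t_*}\|\cE^n_t-\se^n(t)\|_{H^{-4}}^2\le\frac{C\,\Et^2}{n},\qquad
\E\sup_{t\le t_*}\|\cR^n_t-\rho^n(t)\|_{H^{-4}}^2\le\frac{C\,\Et}{n}.
\]
\end{theorem}

\begin{corollary}\label{cor:lln}
Under Assumption \ref{ass}, for every $\vp\in C(\T)$,
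\[
\sup_{t\le t_*}|\cE^n_t(\vp)-\se(t)(\vp)|
+\sup_{t\le t_*}|\cR^n_t(\vp)-\rho(t)(\vp)|\longrightarrow0
\]
in probability. The convergence holds in $L^1$ if $\Et$ is uniformly integrable.
\end{corollary}

The first condition of \cite[Assumption 2.3]{KOS26} implies Assumption \ref{ass}
and the uniform integrability. So the main result of that paper holds without its
second condition, and without integrating in time.

Our next result identifies the error in Theorem \ref{thm:rate}. Put
\[
X^n_t=\sqrt n\,(\cR^n_t-\rho^n(t)),\qquad Y^n_t=\sqrt n\,(\cE^n_t-\se^n(t)).
\]

\begin{theorem}\label{thm:clt}
Under Assumption \ref{ass}, $(X^n,Y^n)$ converges in law in
$C([0,t_*],H^{-4})^2$ to the Gaussian process $(X,Y)$ determined by
\begin{align*}
X_t(\chi)&=\frac1{2\ga}\int_0^tX_{t'}(\chi'')\,\dd t'+\tilde\cW_t(\chi),\\
Y_t(\vp)&=\bD\int_0^t\big[Y_{t'}(\vp'')+X_{t'}(\rho(t')\vp'')\big]\dd t'+\cW_t(\vp)
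\end{align*}
for smooth real $\chi,\vp$, the last integral being improper at $0$. Here
$\tilde\cW(\chi)+\cW(\vp)$ is a centered Gaussian martingale, linear in
$(\chi,\vp)$, with quadratic variation
\begin{equation}\label{eq:qv}
\int_0^t\!\!\int_\T\Big[\frac T\ga(\chi'+\rho\vp')^2+2\bD T^2(\vp')^2\Big]\dd u\,\dd t'.
\end{equation}
\end{theorem}

For the pinned chain the limit equation reads
$\partial_tY=\bD\partial_{uu}Y+\partial_u(\sqrt{2\bD}\,T\dot W)$, with $\dot W$ a
space-time white noise. In both cases $Y\ne0$ unless $T\equiv0$. Hence the rate
in Theorem \ref{thm:rate} cannot be improved.

\section{Strategy of the proof}\label{sec:strategy}

Constants $c,C$ never depend on $n$ or on the initial configuration, unless we
say so. We write $\|\cdot\|_m$ for the norm of $L^m(\bP)$.

\subsection{The random orthogonal flow}
Let $(Bf)_x=\beta^{-1}f_x-\beta f_{x-1}$, so that $B^\top B=\om_0^2-\Delta$. Put
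$y=Bq$ (that is, $y=r$ if $\om_0=0$) and $z=(y,p)\in\R^{2n}$. Then
$|z|^2=2n\Et$. Between the flips $\dot z=az$, where
\[
a(y,p)=(Bp,-B^\top y)
\]
is antisymmetric. A jump of $N_x$ applies the reflection $\sigma_x$ that changes
the sign of $p_x$. Thus $z_s=M_sz_0$ for a random orthogonal matrix $M_s$.

Let $\delta_x\in\R^{2n}$ be the unit vector in the direction of $p_x$, and let $P$
be the orthogonal projection onto the span of these vectors. We set
\[
K_s=\E M_s=e^{s(a-2\ga P)},\qquad \bar z_s=K_sz_0,\qquad \xi_s=z_s-\bar z_s,
\qquad \ell(s)=\min\{n,\sqrt{1+s}\}.
\]

\begin{theorem}[Delocalization]\label{thm:deloc}
For every $m\ge2$ there is $C=C(m,\om_0,\ga)$ such that, for all $s\ge0$ and
$v,z\in\R^{2n}$,
\[
\|\la v,(M_s-K_s)z\ra\|_m\le C\,|v|\,|z|\,\ell(s)^{-1/2}.
\]
If $v$ is a coordinate vector, the same bound holds for $\la v,K_sz\ra$.
\end{theorem}

\subsection{Replacement of local quadratic functions}
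By homogeneity we may assume that $z_0$ is deterministic and $\Et\le1$. We do so
from now on, except in Sections \ref{sec:aux} and \ref{sec:deloc} and in the
appendices.

A \emph{local linear form} is $l_x(z)=\sum_{j\in\Z}(c_jy_{x+j}+c_j'p_{x+j})$, where
the coefficients do not depend on $n$ and $\sum_j(1+|j|)(|c_j|+|c'_j|)<\infty$.
Examples are $p_x$, $r_x$ and $\om_0q_x$, because
$q_x=\sum_{j\ge0}\beta^{2j+1}y_{x-j}$ when $\om_0>0$. Put $\lambda(s)=n/\ell(s)$.
Then
\begin{equation}\label{eq:lambda}
\lambda(n^2t)\le1+t^{-1/2},\qquad\int_0^{n^2t_*}\lambda^2\,\dd s\le Cn^2\log n .
\end{equation}
Theorem \ref{thm:deloc} gives, for every $m$,
\begin{equation}\label{eq:mom}
\|l_x(z_s)\|_m^2+l_x(\bar z_s)^2\le C\lambda(s),\qquad
\|\la v,\xi_s\ra\|_m^2\le C|v|^2\lambda(s).
\end{equation}
In particular, by the Cauchy--Schwarz inequality and conservation of energy,
\begin{equation}\label{eq:e2}
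\frac1n\sum_x\E e_x^2(s)\le\Big(\frac1n\sum_x\E e_x^3(s)\Big)^{1/2}\le C\lambda(s)^{3/2}.
\end{equation}
By \eqref{eq:lambda}, the right hand side is integrable in macroscopic time.

A \emph{local quadratic form} $g_x$ is a finite sum of products of two local
linear forms. We denote by $\la g\ra_1$ its expectation when $(y_j,p_j)_{j\in\Z}$
are independent standard Gaussian variables. We shall use
\[
\phi_x=p_x^2+r_xr_{x+1}-\om_0^2q_x^2,\qquad w_x=r_x+r_{x+1}.
\]
For $\om_0>0$ the Gaussian covariance of $q_0$ and $q_j$ is
$\beta^{2+2|j|}/(1-\beta^4)$. It follows, for all $\om_0\ge0$, that
\begin{equation}\label{eq:avg}
\la e\ra_1=1,\qquad\la\phi\ra_1=\beta^2,\qquad\la w^2\ra_1=2\beta^2 .
\end{equation}
For a real $\psi\in C^1(\T)$ let
\[
G(z)=\frac1n\sum_x\psi_xg_x(z),\qquad \cT_s=\frac1n\sum_x\psi_xp_x^2(s).
\]
The symmetric matrix of the form $G$ is also called $G$. Its operator norm is at
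most $C\|\psi\|_\infty/n$.

\begin{proposition}\label{prop:repl}
{\rm(i)} If $\la g\ra_1=0$, then
\[
\Big\|\sup_{t\le t_*}\Big|\int_0^tG(\xi_{n^2t'})\,\dd t'\Big|\Big\|_2
\le C\|\psi\|_{C^1}\,n^{-2/3}\log n.
\]
{\rm(ii)} For every $g$,
$\int_0^{t_*}\E\big|G(\xi_{n^2t})-\la g\ra_1\cT_{n^2t}\big|^2\dd t\to0$ as
$n\to\infty$.
\end{proposition}

The mean $\bar z$ contributes the mechanical energy. Put
\[
\Xi_t(\psi)=\frac1n\sum_x\psi_x\,\rho^n(t,x/n)\,y_x(\xi_{n^2t}).
\]
By \eqref{eq:mom},
\begin{equation}\label{eq:Xi}
\|\Xi_t(\psi)\|_2\le C\|\psi\|_\infty\,n^{-1/2}(1+t^{-1/4}).
\end{equation}

\begin{lemma}\label{lem:mech}
If $g=e$ or $g=\phi-\beta^2e$, then almost surely
\[
\int_0^{t_*}\Big|G(z_{n^2t})-G(\xi_{n^2t})-\frac12\int_\T\psi\,\rho^n(t)^2\dd u
-\Xi_t(\psi)\Big|\dd t\le\frac{C\|\psi\|_{C^1}}n .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:rate}}
Let $\mathcal L$ be the generator of \eqref{eq:dyn}, and let
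$\mathfrak h_x=\frac14r_x^2+\frac1{4\ga}(p_x+p_{x-1})r_x$. A direct computation
gives
\[
\mathcal Le_x=p_xr_{x+1}-p_{x-1}r_x,\qquad
\mathcal L\mathfrak h_x=-p_{x-1}r_x+\frac1{4\ga}(\phi_x-\phi_{x-1}).
\]
Therefore $\mathcal L(e_x+\nabla\mathfrak h_x)=\frac1{4\ga}\Delta\phi_x$. We apply
It\^o's formula to $\frac1n\sum_x\vp_x(e_x+\nabla\mathfrak h_x)$ and sum by parts.
With $G$ built from $\psi=\vp''$ and $g=\phi-\beta^2e$, we obtain
\[
\cE^n_t(\vp)-\cE^n_0(\vp)=\int_0^t\Big[\bD\,\cE^n_{t'}(\vp'')
+\frac1{4\ga}G(z_{n^2t'})\Big]\dd t'+\cM^n_t(\vp)+O\Big(\frac{\|\vp\|_{C^3}}n\Big),
\]
where
\begin{equation}\label{eq:M}
\cM^n_t(\vp)=\frac1{2\ga n}\sum_x\int_0^{n^2t}
p_x(s-)\big(r_x\nabla\vp_{x-1}+r_{x+1}\nabla\vp_x\big)\,\dd\tilde N_x(s).
\end{equation}
By \eqref{eq:avg} we have $\la g\ra_1=0$, so Proposition \ref{prop:repl}(i) and
Lemma \ref{lem:mech} apply. Recall that either $\rho^n\equiv0$ or
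$\bD=1/(4\ga)$. Subtracting the equation for $\se^n$, we get
\begin{equation}\label{eq:Y}
Y^n_t(\vp)=\bD\int_0^t\big[Y^n_{t'}(\vp'')+\sqrt n\,\Xi_{t'}(\vp'')\big]\dd t'
+\sqrt n\,\cM^n_t(\vp)+\epsilon^n_t(\vp),
\end{equation}
with $\|\sup_{t\le t_*}|\epsilon^n_t(\vp)|\|_2\le C\|\vp\|_{C^3}n^{-1/6}\log n$. By
Doob's inequality and \eqref{eq:e2},
\[
n\,\E\sup_{t\le t_*}|\cM^n_t(\vp)|^2
\le C\|\vp'\|_\infty^2\int_0^{t_*}\lambda(n^2t)^{3/2}\dd t\le C\|\vp'\|_\infty^2 .
\]

Take $\vp=\vp^\eta$. Then \eqref{eq:Y} has the form $Z_t=-\kappa\int_0^tZ+f_t$ with
$\kappa\ge0$. Its solution is
\begin{equation}\label{eq:ode}
Z_t=f_t-\kappa\int_0^te^{-\kappa(t-t')}f_{t'}\,\dd t',
\end{equation}
so $\sup|Z|\le2\sup|f|$. Using also \eqref{eq:Xi}, we conclude that
\begin{equation}\label{eq:mode}
\E\sup_{t\le t_*}|Y^n_t(\vp^\eta)|^2\le C(1+|\eta|)^6 .
\end{equation}
Summation over $\eta$ gives the first bound of the theorem.

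If $\om_0=0$, then
$\mathcal L\big(r_x+\frac1{2\ga}\nabla p_{x-1}\big)=\frac1{2\ga}\Delta r_x$. Also
$X^n_0(\vp^\eta)$ vanishes for $|\eta|<n/2$, and is $O(\sqrt n)$ otherwise. Hence
\begin{equation}\label{eq:X}
X^n_t(\chi)=\frac1{2\ga}\int_0^tX^n_{t'}(\chi'')\,\dd t'
+\sqrt n\,\tilde\cM^n_t(\chi)+O\big(\|\chi\|_{C^3}n^{-1/2}\big),
\end{equation}
where
\[
\tilde\cM^n_t(\chi)=\frac1{\ga n}\sum_x\int_0^{n^2t}p_x(s-)\nabla\chi_x\,\dd\tilde N_x(s).
\]
Conservation of energy gives
$n\E|\tilde\cM^n_{t_*}(\chi)|^2\le C\|\chi'\|_\infty^2$. So \eqref{eq:mode} also
holds for $X^n$, and the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor:lln}}\label{sec:cor}
Every subsequence has a further subsequence along which the initial profiles
converge weakly, almost surely. Conditioning on the initial data, we may thus
assume that they are deterministic. Then $\Et$ is bounded and
$\rho^n(0)\to\rho_0$ weakly in $L^2$. Consequently $\rho^n\to\rho$ uniformly with
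all derivatives on $[t_0,t_*]\times\T$, for each $t_0>0$. By Duhamel's formula,
each Fourier coefficient of $\se^n$ converges to that of $\se$, uniformly on
$[0,t_*]$. The same is true of $\rho^n$. Theorem \ref{thm:rate} now gives the
claim for trigonometric polynomials.

All the measures involved have total variation at most $C(1+\Et)$. This extends
the claim to continuous $\vp$, and gives the statement about $L^1$. \qed

\section{Auxiliaries}\label{sec:aux}

\subsection{The mean flow}
Let $|x|$ denote the distance from $x$ to $0$ in $\T_n$, and write
$z_x=(y_x,p_x)$ when a site is indicated. Let $z^\circ_s$ be the configuration
with $y_x=\rho^n(s/n^2,x/n)$ and $p=0$. Let $P_0=0$ if $\om_0>0$. If $\om_0=0$,
let $P_0$ be the projection onto the configurations with constant $y$ and $p=0$.

\begin{lemma}\label{lem:K}
For $s\ge0$, $z\in\R^{2n}$ and every coordinate vector $v$,
\begin{gather}
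|PK_sz|^2\le\frac{C|z|^2}{1+s},\qquad\int_0^\infty|PK_sz|^2\dd s\le C|z|^2,\qquad
|K_s^\top v|^2\le\frac C{\ell(s)},\label{eq:K1}\\
|K_s\delta_0|^2\le C(1+s)^{-3/2},\qquad
\sum_x|x|^2|(K_s\delta_0)_x|^2\le C(1+s)^{-1/2},\label{eq:K2}\\
4\ga\int_0^\infty K_sPK_s^\top\dd s=I-P_0,\label{eq:K3}\\
\int_0^\infty\big(|\bar z_s-z_s^\circ|^2+|\nabla z^\circ_s|^2\big)\dd s\le C|z_0|^2.
\label{eq:K4}
\end{gather}
\end{lemma}

The proof is a computation with $2\times2$ matrices, given in Appendix
\ref{app:K}.

\subsection{Martingale representations}
By variation of constants,
\begin{equation}\label{eq:duh}
(M_s-K_s)z=-2\sum_x\int_0^sK_{s-\tau}\delta_x\,\la\delta_x,M_{\tau-}z\ra\,\dd\tilde N_x(\tau).
\end{equation}
Let $J=\prod_x\sigma_x$. It commutes with each $\sigma_x$, and $JaJ=-a$. So
$JM_s^\top J$ is the flow driven by the Poisson processes reversed on $[0,s]$.
Hence $M_s^\top$ has the law of $JM_sJ$, and $K_s^\top=JK_sJ$. It follows that
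$\la v,(M_s-K_s)z\ra$ has the law of $\la Jz,(M_s-K_s)Jv\ra$. By \eqref{eq:duh},
for fixed $s$,
\begin{equation}\label{eq:dual}
\la v,(M_s-K_s)z\ra\overset{\rm law}=
2\sum_x\int_0^s\la\delta_x,K_{s-\tau}z\ra\,\la\delta_x,M_{\tau-}Jv\ra\,\dd\tilde N_x(\tau).
\end{equation}

We use the following standard inequality, see \cite{MR}. If $m\ge2$ and the $H_x$
are predictable with values in a Hilbert space, then
\begin{equation}\label{eq:bdg}
\E\Big|\sum_x\int_0^sH_x\,\dd\tilde N_x\Big|^m
\le C\,\E\Big(\int_0^s\sum_x|H_x|^2\dd\tau\Big)^{m/2}+C\,\E\int_0^s\sum_x|H_x|^m\dd\tau,
\end{equation}
with $C=C(m,\ga)$. By Minkowski's inequality, it implies
\begin{equation}\label{eq:bdg2}
\Big\|\sum_x\int_0^sH_x\,\dd\tilde N_x\Big\|_m^2
\le C\int_0^s\sum_x\|H_x(\tau)\|_m^2\,\dd\tau+C\sup_{x,\,\tau\le s}\|H_x(\tau)\|_m^2 .
\end{equation}

\subsection{Low frequencies}
For $1\le L\le n$ let $\Theta_L$ be the orthogonal projection of $\R^{2n}$ onto
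the Fourier modes $k\in n^{-1}\Z/\Z$ with $\om(k)<1/L$. It commutes with $K_s$ and
with translations. Its rank is at most $3n/L$, and $|\Theta_L\delta_x|^2\le2/L$.

\begin{lemma}\label{lem:low}
For every $m\ge2$ and $s\ge0$ we have
$\E|\Theta_L(M_s-K_s)z|^m\le C|z|^mL^{-m/2}$.
\end{lemma}

\begin{proof}
The quantity $\theta(\tau)=|\Theta_LK_\tau\delta_x|^2$ does not depend on $x$. It is
at most $2/L$, because $K_\tau$ is a contraction. By \eqref{eq:K3},
\[
\int_0^\infty\theta\,\dd\tau
=\frac1n\operatorname{tr}\Big(\Theta_L\int_0^\infty K_\tau PK_\tau^\top\dd\tau\Big)\le\frac CL .
\]
Apply $\Theta_L$ to \eqref{eq:duh}. The integrands satisfy
$\sum_x|H_x(\tau)|^2\le4|z|^2\theta(s-\tau)$ almost surely, and \eqref{eq:bdg}
gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:deloc}}\label{sec:deloc}

\subsection{Dynamics of the moment tensors}
Fix $j\ge1$ and equip $(\R^{2n})^{\otimes j}$ with its Euclidean norm
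$\|\cdot\|$. Constants may depend on $j$. A matrix $b$ acts on tensors by the
Leibniz rule, as $b^{(1)}+\dots+b^{(j)}$, where $b^{(i)}$ acts on the $i$-th
factor. This operator has norm at most $j\|b\|$, and the correspondence preserves
commutators. Let $A$ be the operator that corresponds to $a$. The tensor
$U_s=\E(M_sz)^{\otimes j}$ solves
\begin{equation}\label{eq:U}
\dot U=AU-\ga SU,\qquad S=\sum_x\big(I-\sigma_x^{\otimes j}\big).
\end{equation}
The operator $S$ is diagonal in the product basis. Its eigenvalue on a basis
tensor is twice the number of sites $x$ such that $\delta_x$ occurs an odd number
of times. If $\Pi$ is the projection onto $\ker S$, then
$2(I-\Pi)\le S\le2j(I-\Pi)$. We define
\[
\cD(U)=\|(I-\Pi)U\|^2+\|A\Pi U\|^2 .
\]
Note that $\|AU\|^2\le C\cD(U)$.

Let $f_x=a\delta_x$, a vector with no momentum component. Then $a=\sum_xa_x$,
where
\[
a_xz=p_xf_x-\la f_x,z\ra\delta_x .
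\]
Let $A_x$ correspond to $a_x$. The matrix $a_x$ anticommutes with $\sigma_x$ and
commutes with the other reflections. So $A_x\Pi U$ is odd under
$\sigma_x^{\otimes j}$ and even under the others. It follows that
\begin{equation}\label{eq:orth}
\Pi A\Pi=0,\qquad\|A\Pi U\|^2=\sum_x\|A_x\Pi U\|^2 .
\end{equation}

\begin{lemma}\label{lem:hypo}
There is a quadratic form $\mathcal H$ with
$\frac12\|U\|^2\le\mathcal H(U)\le2\|U\|^2$ such that
$\frac{\dd}{\dd s}\mathcal H(U_s)\le-c\,\cD(U_s)$ along \eqref{eq:U}. In
particular,
\begin{equation}\label{eq:diss}
\int_s^\infty\cD(U_\tau)\,\dd\tau\le C\|U_s\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $V=\Pi U$ and $W=U-V$. Since $A$ is antisymmetric,
$\frac{\dd}{\dd s}\|U\|^2\le-4\ga\|W\|^2$. By \eqref{eq:orth}, we have
$\dot V=\Pi AW$ and $\dot W=AV+(I-\Pi)AW-\ga SW$. As $A$ and $S$ are bounded
uniformly in $n$,
\[
\frac{\dd}{\dd s}\la AV,W\ra\ge\|AV\|^2-C\|AV\|\,\|W\|-C\|W\|^2
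\ge\frac12\|AV\|^2-C\|W\|^2 .
\]
Take $\mathcal H(U)=\|U\|^2-\eps\la AV,W\ra$ with $\eps>0$ small.
\end{proof}

\subsection{Rotations of neighbouring momenta}
Since $\la f_x,f_{x+1}\ra=(B^\top B)_{x,x+1}=-1$, we have
$a_xa_{x+1}z=p_{x+1}\delta_x$ and $a_{x+1}a_xz=p_x\delta_{x+1}$. Thus
$o_x=[a_x,a_{x+1}]$ generates the rotations of the plane $(p_x,p_{x+1})$. Let
$O_x=[A_x,A_{x+1}]$ be the corresponding operator on tensors. If
$U=\E z^{\otimes j}$ for a bounded random vector $z$, then
\begin{equation}\label{eq:rot}
\la O_xU,v_1\otimes\dots\otimes v_j\ra
=\E\Big[\big(p_{x+1}\partial_{p_x}-p_x\partial_{p_{x+1}}\big)\prod_{i=1}^j\la v_i,z\ra\Big].
\end{equation}

\begin{lemma}\label{lem:rot}
For every tensor $U$ we have $\sum_x\|O_xU\|^2\le C\,\cD(U)$.
\end{lemma}

\begin{proof}
With $V,W$ as above, $\|O_xV\|\le C(\|A_xV\|+\|A_{x+1}V\|)$, and we use
\eqref{eq:orth}. Next, $\sum_xo_x^\top o_x=2P$ gives
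$\sum_x\|O_xW\|^2\le j\sum_{x,i}\|o_x^{(i)}W\|^2\le2j^2\|W\|^2$.
\end{proof}

\subsection{A Nash inequality}

\begin{proposition}\label{prop:nash}
Let $m\ge1$ be an integer. Let $z$ be a random vector with $|z|\le1$, and put
$U=\E z^{\otimes2m}$. Then, for $1\le L\le n$,
\[
\|U\|^2\le C\big(L^2\cD(U)+L^{-m}+\E|\Theta_Lz|^{4m}\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the momenta.} For $\mathbf x=(x_1,\dots,x_m)\in\T_n^m$, let $\nu_x$
be the number of indices $i$ with $x_i=x$. Define the symmetric function
\begin{equation}\label{eq:F}
F(\mathbf x)=\E\prod_x\frac{p_x^{2\nu_x}}{(2\nu_x-1)!!},\qquad(-1)!!=1 .
\end{equation}
Then $F\ge0$ and $\sum_{\mathbf x}F(\mathbf x)\le\E|p|^{2m}\le1$.

Let $x=x_1$, and let $\mathbf x'$ be $\mathbf x$ with $x_1$ replaced by $x+1$. Put
$\nu=\nu_x$ and $\nu'=\nu_{x+1}$. We apply \eqref{eq:rot} to the monomial
$p_xp_{x+1}\prod_{i\ge2}p_{x_i}^2$. The derivation maps its factor
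$p_x^{2\nu-1}p_{x+1}^{2\nu'+1}$ to
\[
(2\nu-1)\,p_x^{2\nu-2}p_{x+1}^{2\nu'+2}-(2\nu'+1)\,p_x^{2\nu}p_{x+1}^{2\nu'} .
\]
Hence the corresponding entry of $O_xU$ equals $F(\mathbf x')-F(\mathbf x)$
multiplied by the positive integer
$(2\nu-1)!!\,(2\nu'+1)!!\prod_{x'\ne x,x+1}(2\nu_{x'}-1)!!$. For a fixed $x$,
different $\mathbf x$ give different entries. By Lemma \ref{lem:rot} and the
symmetry of $F$, its discrete gradient satisfies $\sum|\nabla F|^2\le C\cD(U)$.
Comparing $F$ with its moving average over cubes of side $\lfloor L\rfloor$, we
get
\[
\sum F^2\le CL^2\sum|\nabla F|^2+CL^{-m}\Big(\sum F\Big)^2\le CL^2\cD(U)+CL^{-m}.
\]
Each nonzero entry of $P^{\otimes2m}\Pi U$ is of the form
$\E\prod_ip_{x_i}^2\le CF(\mathbf x)$, and at most $(2m)!$ entries correspond to
one $\mathbf x$. Therefore
\begin{equation}\label{eq:nashp}
\|P^{\otimes2m}U\|^2\le CL^2\cD(U)+CL^{-m}.
\end{equation}

\emph{Step 2: the positions.} Let $Q_s=e^{-sa}Pe^{sa}$ and
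$\bar Q=\frac1{2L}\int_{-L}^LQ_s\,\dd s$. On the Fourier mode $k$, the matrix
$\bar Q$ is diagonal with entries
\[
\frac12\Big(1\mp\frac{\sin2\om(k)L}{2\om(k)L}\Big).
\]
These are at least $\frac14$ if $\om(k)L\ge1$. Hence $I\le4\bar Q+\Theta_L$, and
this inequality between positive matrices passes to tensor powers. If $z'$ is an
independent copy of $z$, we obtain
\begin{align*}
\|U\|^2&\le\la U,(4\bar Q+\Theta_L)^{\otimes2m}U\ra
=\E\la z,(4\bar Q+\Theta_L)z'\ra^{2m}\\
&\le C\sup_{|s|\le L}\E\la z,Q_sz'\ra^{2m}+C\,\E|\Theta_Lz|^{4m}.
\end{align*}
Finally $\E\la z,Q_sz'\ra^{2m}=\|P^{\otimes2m}e^{sA}U\|^2$, and for $|s|\le L$
\[
\|e^{sA}U-U\|\le|s|\,\|AU\|\le CL\,\cD(U)^{1/2}.
\]
We conclude by \eqref{eq:nashp}.
\end{proof}

\begin{corollary}\label{cor:decay}
Let $\zeta$ be a random vector, independent of the Poisson processes. Suppose that
$|\zeta|\le1$ and $\E|\Theta_L\zeta|^{4m}\le\Lambda L^{-2m}$ for $1\le L\le n$. For
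$1\le j\le2m$ put $U^{(j)}_s=\E[(M_s\zeta)^{\otimes j}\mid\zeta]$. Then
\[
\E\|U_s^{(j)}\|^2\le C(m,\Lambda)\,\ell(s)^{-j/2}.
\]
\end{corollary}

\begin{proof}
If $M'_s$ is an independent copy of $M_s$, then
$\E\|U^{(j)}_s\|^2=\E\la M_s\zeta,M'_s\zeta\ra^j$. By H\"older's inequality it
suffices to treat $j=2m$.

We have $|\Theta_LK_s\zeta|\le|\Theta_L\zeta|$, so Lemma \ref{lem:low} gives
$\E|\Theta_LM_s\zeta|^{4m}\le CL^{-2m}$. Apply Lemma \ref{lem:hypo} and
Proposition \ref{prop:nash} conditionally on $\zeta$, and average. The
nonincreasing function $h(s)=\E\mathcal H(U_s^{(2m)})\le2$ satisfies
\[
h'\le-c_1L^{-2}h+CL^{-m-2},\qquad1\le L\le n,
\]
for some $c_1\in(0,1]$. For $m/c_1\le s\le n^2$ choose $L^2=c_1s/m$. This gives
$(s^mh)'\le Cs^{m/2-1}$, so $h(s)\le C(1+s)^{-m/2}$ for $s\le n^2$. For larger $s$
we use monotonicity.
\end{proof}

\subsection{The end of the proof}
It is enough to consider even exponents $2m$. Write $M_s=M''M'$, where $M'$ and
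$M''$ are independent copies of $M_{s/2}$. Corollary \ref{cor:decay} applies to
$\zeta=\delta_x$, and $(M'')^\top$ has the law of $JM_{s/2}J$. Hence
\begin{equation}\label{eq:p2p}
\E\la\delta_x,M_s\delta_{x'}\ra^{2m}
=\big\la\E((M'')^\top\delta_x)^{\otimes2m},\,\E(M'\delta_{x'})^{\otimes2m}\big\ra
\le C\ell(s)^{-m}.
\end{equation}

Suppose that a vector $v$ satisfies
\begin{equation}\label{eq:hyp}
\|\la\delta_x,M_\tau Jv\ra\|_{2m}^2\le C|v|^2/\ell(\tau)\qquad\text{for all }x,\tau .
\end{equation}
Then \eqref{eq:dual} and \eqref{eq:bdg2} give, for every $z$,
\begin{equation}\label{eq:star}
\|\la v,(M_s-K_s)z\ra\|_{2m}^2\le C|v|^2\Big[\int_0^s\frac{|PK_{s-\tau}z|^2}{\ell(\tau)}\dd\tau
+\sup_{\tau\le s}\frac{|PK_{s-\tau}z|^2}{\ell(\tau)}\Big].
\end{equation}
The bracket is at most $C|z|^2/\ell(s)$. Indeed, for $\tau\le s/2$ we use the first
bound in \eqref{eq:K1} and $\int_0^s\ell^{-1}\le C(1+s)/\ell(s)$. For $\tau\ge s/2$
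we use $\ell(\tau)\ge c\ell(s)$, the second bound in \eqref{eq:K1}, and
$\|K_{s-\tau}\|\le1$.

By \eqref{eq:p2p}, condition \eqref{eq:hyp} holds for $v=\delta_{x'}$. Together
with the first bound in \eqref{eq:K1}, we deduce that
$\|\la\delta_{x'},M_sz\ra\|^2_{2m}\le C|z|^2/\ell(s)$ for every $z$. This is
\eqref{eq:hyp} for every $v$. So \eqref{eq:star} holds for all $v$ and $z$, which
proves the first claim of the theorem. The second follows from the last bound in
\eqref{eq:K1}. \qed

\section{Proofs of Proposition \ref{prop:repl} and Lemma \ref{lem:mech}}\label{sec:repl}

We normalize $\|\psi\|_{C^1}\le1$. Throughout this section $s\le n^2t_*$.

\subsection{A renewal formula}
For fixed $s$, the process $\tau\mapsto K_{s-\tau}\xi_\tau$ is a martingale with
jumps $-2p_x(\tau-)K_{s-\tau}\delta_x$. It\^o's formula gives
\begin{equation}\label{eq:ito}
G(\xi_s)=4\ga\sum_x\int_0^sG(K_{s-\tau}\delta_x)\,p_x^2(\tau)\,\dd\tau+\mathcal N_s,
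\end{equation}
where, with $v_x(\tau)=K_\tau^\top GK_\tau\delta_x$,
\[
\mathcal N_s=4\sum_x\int_0^sp_x(\tau-)\,
\big\la v_x(s-\tau),\,p_x(\tau-)\delta_x-\xi_{\tau-}\big\ra\,\dd\tilde N_x(\tau).
\]
By \eqref{eq:K2} we have $|v_x(\tau)|\le Cn^{-1}(1+\tau)^{-3/4}$, and so
$\int_0^{n^2t_*}|v_x|\le Cn^{-1/2}$. By \eqref{eq:mom}, for a deterministic $v$,
\[
\E\big|p_x(\tau)\la v,p_x(\tau)\delta_x-\xi_\tau\ra\big|^2\le C|v|^2\lambda(\tau)^2 .
\]
The It\^o isometry, Fubini's theorem and \eqref{eq:lambda} yield
\begin{equation}\label{eq:N}
\int_0^{n^2t_*}\E\mathcal N_s^2\,\dd s\le Cn\log n,\qquad
\E\Big(\int_0^s\mathcal N_{s'}\,\dd s'\Big)^2\le Cn^2\log n .
\end{equation}

Put $\mathfrak q_n(\tau)=4\ga\sum_xg_x(K_\tau\delta_0)$. By \eqref{eq:K2} and the
Cauchy--Schwarz inequality,
\[
|\mathfrak q_n(\tau)|\le C(1+\tau)^{-3/2},\qquad
\sum_x|x|\,|g_x(K_\tau\delta_0)|\le C(1+\tau)^{-1}.
\]
Translation invariance then shows that
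\[
4\ga\,G(K_\tau\delta_x)=n^{-1}\psi_x\mathfrak q_n(\tau)+O\big(n^{-2}(1+\tau)^{-1}\big).
\]
Since $\sum_xp_x^2\le2n$, formula \eqref{eq:ito} becomes
\begin{equation}\label{eq:renewal}
G(\xi_s)=\int_0^s\mathfrak q_n(s-\tau)\,\cT_\tau\,\dd\tau+\mathcal N_s
+O\Big(\frac{\log n}n\Big).
\end{equation}
Also $\mathfrak q_n(\tau)=4\ga\sum_xg_0(K_\tau\delta_x)$. Viewing $g_0$ as a
symmetric matrix, we get from \eqref{eq:K3}
\begin{equation}\label{eq:mass}
\int_0^\infty\mathfrak q_n\,\dd\tau=\operatorname{tr}\big(g_0(I-P_0)\big)=\la g\ra_1+O(1/n).
\end{equation}

\subsection{Proof of Proposition \ref{prop:repl}(i)}
If $\la g\ra_1=0$, then $|\int_0^\tau\mathfrak q_n|\le C(n^{-1}+(1+\tau)^{-1/2})$.
Since $|\cT|\le2$, the time integral of the convolution in \eqref{eq:renewal} is
$O(n)$. By \eqref{eq:N}, the process $I_t=\int_0^tG(\xi_{n^2t'})\dd t'$ satisfies
$\|I_t\|_2\le Cn^{-1}\log n$ for each $t\le t_*$. Moreover $I$ is Lipschitz with a
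deterministic constant, because $|\xi_s|^2\le8n$. Using a grid of
$N=\lceil n^{2/3}\rceil$ times, we get
\[
\Big\|\sup_{t\le t_*}|I_t|\Big\|_2\le C\sqrt N\,\frac{\log n}n+\frac CN\le Cn^{-2/3}\log n .
\]
\qed

\subsection{Proof of Proposition \ref{prop:repl}(ii)}
In Fourier variables $\mathfrak q_n(\tau)$ is a Riemann sum. By dominated
convergence, $\mathfrak q_n$ converges in $L^1(0,\infty)$ to a function
$\mathfrak q$, and $\int\mathfrak q=\la g\ra_1$. For $g_x=p_x^2$ the limit is a
probability density, which we call $\mathfrak p$.

Extend $\cT$ by zero outside $[0,n^2t_*]$. Write $f\approx f'$ if
$\int_0^{n^2t_*}\E|f_s-f'_s|^2\dd s=o(n^2)$. By \eqref{eq:N} and
\eqref{eq:renewal}, we have $G(\xi)\approx\mathfrak q*\cT$. For $g_x=p_x^2$ we also
have $|G(\xi_s)-\cT_s|\le Cn^{-1/2}|P\bar z_s|$. Hence
$\cT\approx\mathfrak p*\cT$, by \eqref{eq:K1}. As $\cT$ is bounded and
$\mathfrak p$ is integrable, the times $s>n^2t_*$ contribute $o(n^2)$, and so
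\[
\E\|\cT-\mathfrak p*\cT\|_{L^2(\R)}^2=o(n^2).
\]
The Fourier transform $\hat{\mathfrak q}$ is bounded and continuous, with
$\hat{\mathfrak q}(0)=\la g\ra_1$. The function $|1-\hat{\mathfrak p}|$ is bounded
below outside any neighbourhood of $0$. Thus for each $\eps>0$ there is $C_\eps$
with $|\hat{\mathfrak q}-\la g\ra_1|\le\eps+C_\eps|1-\hat{\mathfrak p}|$ on $\R$. By
Plancherel's identity, $\mathfrak q*\cT\approx\la g\ra_1\cT$. \qed

\subsection{Proof of Lemma \ref{lem:mech}}
Let $\Psi$ be the multiplication by $(\psi_x)$. If $\om_0>0$ then $z^\circ=0$. If
$\om_0=0$, then $g_x$ is $\frac12(p_x^2+r_x^2)$ or
$\frac12p_x^2+r_xr_{x+1}-\frac12r_x^2$. In all cases
\[
\Big|G\bar z_s-\frac1{2n}\Psi z^\circ_s\Big|
\le\frac Cn\Big(|\bar z_s-z^\circ_s|+|\nabla z_s^\circ|+\frac{|z^\circ_s|}n\Big).
\]
By \eqref{eq:K4}, the bracket has norm $O(n^{-1/2})$ in $L^2([0,t_*],\dd t)$. Now
$G(z)-G(\xi)=\la G\bar z,\bar z+2\xi\ra$, and $\bar z,\xi,z^\circ$ have norm
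$O(\sqrt n)$. Hence, up to $O(1/n)$ in $L^1(\dd t)$, this difference equals
\[
\frac1{2n}\la\Psi z^\circ,z^\circ+2\xi\ra
=\frac1{2n}\sum_x\psi_x\,\rho^n(t,x/n)^2+\Xi_t(\psi).
\]
The Riemann sum differs from the corresponding integral by at most
$Cn^{-1}(1+\|\partial_u\rho^n(t)\|_{L^2})$. Finally
$\int_0^\infty\|\partial_u\rho^n\|_{L^2}^2\dd t\le C$. \qed

\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

As in Section \ref{sec:cor}, we may assume that the initial data are
deterministic and, after rescaling, that $\Et\le1$. To identify the quadratic
variations we need a law of large numbers for some quartic functions. Put
\[
\mathsf w_0=1,\qquad\mathsf w_1=2\rho,\qquad\mathsf w_2=4\rho^2+2\beta^2T .
\]

\begin{proposition}\label{prop:quartic}
For smooth $\psi$, $i\in\{0,1,2\}$ and $0<t\le t_*$,
\[
\int_0^t\frac1n\sum_x\psi_x\,(p_x^2w_x^i)(n^2t')\,\dd t'
\longrightarrow\int_0^t\!\!\int_\T\psi\,T\,\mathsf w_i\,\dd u\,\dd t'\qquad\text{in }L^1(\bP).
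\]
\end{proposition}

\subsection{A two blocks estimate}
Fix $\psi$, $i$ and $0<t_0<t$. In this subsection constants may depend on them.
For $h\ge0$ let
\[
\Phi_h(z)=\frac1n\sum_x\psi_x(p_{x+h}^2-p_x^2)\,w_x^i .
\]

\begin{lemma}\label{lem:2b}
$\displaystyle\lim_{\kappa\to0}\limsup_{n\to\infty}\max_{0\le h\le\kappa n}
\E\Big|\int_{t_0}^t\Phi_h(z_{n^2t'})\,\dd t'\Big|=0$.
\end{lemma}

\begin{proof}
Divide $[t_0,t]$ into intervals of equal length $\eps\le1$. By \eqref{eq:mom}, the
integral over one interval has $L^2$ norm at most $C\eps$. We replace each of
these integrals by its conditional expectation given the past at the left
endpoint. The errors are orthogonal, so their sum is $O(\sqrt\eps)$ in $L^2$.

Fix an interval. Let $s\ge n^2t_0$ be its left endpoint in microscopic time, and
let $\E_s$ be the conditional expectation. The times $s+\tau$ with
$\tau\le\eps^2n^2$ contribute $O(\eps^2)$. Consider
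$\eps^2n^2\le\tau\le\eps n^2$. If $M'_\tau$ is the flow from $s$ to $s+\tau$, then
\[
z_{s+\tau}=\zeta_\tau+\bar z_{s+\tau}+(M'_\tau-K_\tau)\bar z_s,\qquad
\zeta_\tau=M'_\tau\xi_s .
\]
By \eqref{eq:K1}, $|PK_{\tau'}\bar z_s|^2\le C/n$ for all $\tau'\ge0$. So
\eqref{eq:star} shows that, for large $n$, the local linear forms of
$(M'_\tau-K_\tau)\bar z_s$ are $O(\eps^{1/4})$ in every $L^m$. Moreover
$p_x(\bar z_{s+\tau})=O(n^{-1/2})$ and $w_x(\bar z_{s+\tau})=O(1)$. In view of
\eqref{eq:mom}, up to an error $O(\eps^{1/4})$ in $L^1$, the variable
$\E_s\Phi_h(z_{s+\tau})$ is a sum over $0\le i'\le i$ of terms
\[
\frac1n\sum_xb_x\,d^{(i')}_x,\qquad
d_x^{(i')}=\E_s\big[\big((p_{x+h}^2-p_x^2)w_x^{i'}\big)(\zeta_\tau)\big],
\]
with bounded deterministic coefficients $b_x$.

Let $U^{(j)}_\tau=\E_s\zeta_\tau^{\otimes j}$, and write
$w_x(z)=\la\mathbf w_x,z\ra$. Since $w_x$ does not depend on the momenta,
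\eqref{eq:rot} gives
\[
d_x^{(i')}=\sum_{x'=x}^{x+h-1}\big\la O_{x'}U_\tau^{(2+i')},\,
\delta_{x'}\otimes\delta_{x'+1}\otimes\mathbf w_x^{\otimes i'}\big\ra .
\]
We have $\sum_xw_x(z)^2\le C|z|^2$. Hence, for $i'\ge1$ and every tensor $Z$ of
order $i'$, $\sum_x\la Z,\mathbf w_x^{\otimes i'}\ra^2\le C\|Z\|^2$. By the
Cauchy--Schwarz inequality and Lemma \ref{lem:rot},
\[
\frac1n\sum_x|d_x^{(0)}|^2\le C\kappa n\,\cD(U_\tau^{(2)}),\qquad
\frac1n\sum_x|d_x^{(i')}|^2\le C\kappa\,\cD(U_\tau^{(2+i')}),\quad i'=1,2 .
\]
By Lemma \ref{lem:low}, Corollary \ref{cor:decay} applies to $\xi_s/\sqrt{8n}$ with
$m=2$. Together with \eqref{eq:diss}, it gives
\[
\int_{\eps^2n^2}^\infty\E\,\cD(U^{(j)}_\tau)\,\dd\tau
\le C\,\E\|U^{(j)}_{\eps^2n^2}\|^2\le C_\eps n^{j/2},\qquad j=2,3,4 .
\]
Therefore, for $i'=0,1,2$,
\[
\frac1{n^2}\int_{\eps^2n^2}^{\eps n^2}\E\,\frac1n\sum_x|d_x^{(i')}|\,\dd\tau\le C_\eps\sqrt\kappa .
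\]
Summing over the intervals, we bound the $\limsup$ in the statement by
$C\eps^{1/4}+C_\eps\sqrt\kappa$. Let $\kappa\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:quartic}}
By \eqref{eq:e2}, the times $t'\le t_0$ contribute $O(t_0^{1/4})$ in $L^1$,
uniformly in $n$. It suffices to prove the convergence of the integral over
$[t_0,t]$ for each $t_0>0$. The same bound then shows that the limit integral
converges at $0$. The limits below are taken in
$L^1([t_0,t]\times\Omega)$, where $\Omega$ is the probability space.

Corollary \ref{cor:lln}, Lemma \ref{lem:mech} and \eqref{eq:Xi} show that
$\frac1n\sum_x\psi_xe_x(\xi)\to\int\psi T$. By Proposition \ref{prop:repl}(ii) and
\eqref{eq:avg},
\begin{equation}\label{eq:kin}
\frac1n\sum_x\psi_xp_x^2\to\int_\T\psi T\,\dd u,\qquad
\frac1n\sum_x\psi_xw_x(\xi)^2\to2\beta^2\int_\T\psi T\,\dd u .
\end{equation}
Write $w_x=w_x(\bar z)+w_x(\xi)$. By \eqref{eq:K4},
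$\frac1n\sum_x|w_x(\bar z)-2\rho(\cdot,x/n)|^2\to0$. The terms linear in $\xi$
vanish in the limit, by the second bound in \eqref{eq:mom}. Hence
\begin{equation}\label{eq:w}
\frac1n\sum_x\psi_xw_x^i\to\int_\T\psi\,\mathsf w_i\,\dd u .
\end{equation}
As $\frac1n\sum_x|w_x|^i\le C$, this extends to continuous functions $\psi$ of time
and space.

Let $\iota$ be a smooth probability density supported in $(0,\kappa)$, $\kappa<1$.
Put
\[
\bar T_x=\frac1n\sum_h\iota(h/n)\,p_{x+h}^2,\qquad
T_\iota(t',u)=\int\iota(v)\,T(t',u+v)\,\dd v .
\]
For fixed $\iota$, $\bar T_x$ is a Lipschitz function of $x/n$ with a deterministic
constant. So \eqref{eq:kin} implies $\max_x|\bar T_x-T_\iota(\cdot,x/n)|\to0$, and
\eqref{eq:w} gives
\[
\frac1n\sum_x\psi_x\bar T_xw_x^i\to\int_\T\psi\,T_\iota\,\mathsf w_i\,\dd u .
\]
By Lemma \ref{lem:2b}, replacing $\bar T_x$ by $p_x^2$ changes the time integral by
a quantity that vanishes as $n\to\infty$ and then $\kappa\to0$. Since
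$T_\iota\to T$ uniformly on $[t_0,t]\times\T$, the proposition follows. \qed

\subsection{The end of the proof of Theorem \ref{thm:clt}}
When $N_x$ jumps, the martingale $\sqrt n\,(\tilde\cM^n(\chi)+\cM^n(\vp))$ jumps by
\[
\frac{p_x}{\ga n^{3/2}}\Big[\chi'(x/n)+\frac12\vp'(x/n)\,w_x
+O\Big(\frac{1+|r_x|+|r_{x+1}|}n\Big)\Big].
\]
As $e_x\le n$, the jumps are bounded by $Cn^{-1/2}$. By Proposition
\ref{prop:quartic} and \eqref{eq:e2}, the predictable quadratic variation
converges in probability to
\[
\frac1\ga\int_0^t\!\!\int_\T T\Big[(\chi')^2+\chi'\vp'\,\mathsf w_1
+\frac14(\vp')^2\,\mathsf w_2\Big]\dd u\,\dd t' ,
\]
which is \eqref{eq:qv}. Martingales with uniformly vanishing jumps, whose
predictable covariations converge to continuous deterministic functions, converge
to the corresponding Gaussian martingale \cite[Theorem 7.1.4]{EK}. Hence
$\sqrt n(\tilde\cM^n,\cM^n)$ converges to $(\tilde\cW,\cW)$, jointly for any finite
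family of test functions.

By \eqref{eq:X} and \eqref{eq:ode}, $X^n(\vp^\eta)$ is, up to a vanishing error, a
continuous linear function of $\sqrt n\,\tilde\cM^n(\vp^\eta)$. By
\eqref{eq:mode}, the modes $|\eta|>N$ contribute at most $C/N$ to
$\E\sup_t\|X^n_t\|_{H^{-4}}^2$. So $X^n\to X$ in law in $C([0,t_*],H^{-4})$, jointly
with the martingales.

Taking expectations in \eqref{eq:X}, we get $\sup_t\|\E X^n_t\|_{H^{-4}}\to0$. Also
\[
\sqrt n\,\Xi_t(\vp'')=(X^n_t-\E X^n_t)\big(\rho^n(t)\vp''\big).
\]
On $[t_0,t_*]$ we have $\rho^n\to\rho$ with all derivatives. By \eqref{eq:Xi}, the
integral of $\sqrt n\,|\Xi|$ over $[0,t_0]$ is $O(t_0^{3/4})$ in $L^2$, uniformly in
$n$. Hence $\sqrt n\int_0^t\Xi_{t'}(\vp'')\dd t'$ converges, jointly with the
processes above, to the improper integral $\int_0^tX_{t'}(\rho(t')\vp'')\dd t'$. In
the pinned case this term is absent. Now \eqref{eq:Y}, \eqref{eq:ode} and
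\eqref{eq:mode} give the convergence of $Y^n$ in the same way. Formula
\eqref{eq:ode} also shows that the limit equations have a unique solution, and
that it is Gaussian. \qed

\appendix

\section{Proof of Lemma \ref{lem:K}}\label{app:K}

We have $\frac{\dd}{\dd s}|K_sz|^2=-4\ga|PK_sz|^2$ and
$\frac{\dd}{\dd s}K_sK_s^\top=-4\ga K_sPK_s^\top$. The first identity gives the
second bound in \eqref{eq:K1}.

On the mode $k$ the mean flow is the matrix $\hat K_s(k)$ that solves
\[
\dot y=bp,\qquad\dot p=-\bar by-2\ga p,\qquad
b=\beta^{-1}-\beta e^{-2\pi ik},\quad|b|=\om=\om(k).
\]
For small $\eps>0$ the form $Q=|y|^2+|p|^2+\eps\operatorname{Re}(\bar ybp)$
satisfies $\dot Q\le-c\om^2Q$. Hence $|\hat K_s|\le Ce^{-c\om^2s}$. We may assume
that $c\om^2\le\ga$, and we decrease $c$ below without notice. We use twice the
formula
\[
p(s)=e^{-2\ga s}p(0)-\bar b\int_0^se^{-2\ga(s-\tau)}y(\tau)\,\dd\tau ,
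\]
together with $K_s^\top=JK_sJ$. This gives, for the entries of $\hat K_s$,
\begin{equation}\label{eq:entries}
|\hat K_s^{py}|=|\hat K_s^{yp}|\le C\om e^{-c\om^2s},\qquad
|\hat K^{pp}_s|\le C\big(e^{-2\ga s}+\om^2e^{-c\om^2s}\big).
\end{equation}
Since $\om(k)\ge4|k|$ for $|k|\le\frac12$, Parseval's identity now gives the rest
of \eqref{eq:K1} and the first bound in \eqref{eq:K2}. We also see that
$K_s\to P_0$ as $s\to\infty$, which proves \eqref{eq:K3}.

Let $\hat K_s^{\cdot y}$ and $\hat K_s^{\cdot p}$ be the columns of $\hat K_s$. The
$k$-derivative of the generator of the $2\times2$ system is bounded and
off-diagonal. By Duhamel's formula and \eqref{eq:entries},
\[
|\partial_k\hat K_s^{\cdot p}|\le C\int_0^s\Big(|\hat K_{s-\tau}^{\cdot y}|\,|\hat K^{pp}_\tau|
+|\hat K^{\cdot p}_{s-\tau}|\,|\hat K_\tau^{yp}|\Big)\dd\tau\le Ce^{-c\om^2s}.
\]
As $|x|\le\frac n4|e^{2\pi ix/n}-1|$, the second expression in \eqref{eq:K2} is at
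most
\[
n\sum_k\big|\hat K_s^{\cdot p}(k+\tfrac1n)-\hat K^{\cdot p}_s(k)\big|^2
\le\int_\T|\partial_k\hat K_s^{\cdot p}|^2\dd k\le C(1+s)^{-1/2}.
\]

It remains to prove \eqref{eq:K4}. If $\om_0>0$, then $z^\circ=0$ and $K_s$ decays
exponentially. Let $\om_0=0$. The $y$ component of $\hat z^\circ_s(k)$ is
$e^{-2\pi^2k^2s/\ga}\hat y_0(k)$ for $|k|<\frac12$, which gives the bound on
$\nabla z^\circ$. The variable $\tilde y=y+bp/(2\ga)$ solves
\[
\dot{\tilde y}=-\frac{\om^2}{2\ga}\,\tilde y+\frac{\om^2b}{4\ga^2}\,p .
\]
By \eqref{eq:entries},
$|y(s)-e^{-\om^2s/(2\ga)}y(0)|\le C\om e^{-c\om^2s}|\hat z_0(k)|$. Since
$\om^2=4\pi^2k^2+O(k^4)$, we conclude that
\[
|\hat K_s(k)\hat z_0(k)-\hat z^\circ_s(k)|
\le C\big(e^{-2\ga s}+|k|e^{-ck^2s}\big)|\hat z_0(k)|,\qquad|k|\le\tfrac12 .
\]
The factor in brackets is square integrable in $s$, uniformly in $k$. \qed

\section{Moment bounds for local Gibbs states}\label{app:gibbs}

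The representation \eqref{eq:dual} also yields the bounds assumed in \cite{S13}.
They are not used above.

\begin{proposition}\label{prop:gibbs}
Let $\om_0=0$. Let $\rho_0$ be Lipschitz, and let $T_0>0$ be bounded. Suppose that
the $r_x(0)$ and $p_x(0)$ are independent Gaussian variables of variance
$T_0(x/n)$, with means $\rho_0(x/n)$ and $0$ respectively. Then there is
$C=C(\ga,\rho_0,T_0)$ such that
\[
\E e_x^j(s)\le(Cj)^j\qquad\text{for all }j\ge1,\ n\ge3,\ x\in\T_n,\ s\ge0 .
\]
\end{proposition}

\begin{proof}
It suffices to show that $\la v,z_s\ra$ has uniformly sub-Gaussian tails, for every
coordinate vector $v$. Write $z_0=\mathsf m+\zeta$, with $\mathsf m=\E z_0$. Given
the Poisson processes, $M_s\zeta$ is a centered Gaussian vector with covariance at
most $\|T_0\|_\infty I$. (This conditional Gaussian structure is already used in
\cite{S13}.) It remains to treat $M_s\mathsf m$.

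Write $\rho_0(x/n)=\sum_kc_ke^{2\pi ikx}$. As $\rho_0$ is Lipschitz,
$\sum_k\om(k)^2|c_k|^2\le Cn^{-2}$. Also $\sum_{k\ne0}\om(k)^{-2}\le Cn^2$. Hence
$|\la v,K_s\mathsf m\ra|\le\sum_k|c_k|\le C$. By \eqref{eq:entries},
\[
\theta(\tau):=\max_x\la\delta_x,K_\tau\mathsf m\ra^2\le\frac C{n^2}\sum_{k\ne0}e^{-c\om(k)^2\tau}.
\]
So $\theta\le C/n$ and $\int_0^\infty\theta\le C$. Consider the stochastic integral
\eqref{eq:dual} with $z=\mathsf m$. Since $|M_\tau Jv|=1$, it is the terminal value
of a martingale with jumps bounded by $b=Cn^{-1/2}$ and predictable quadratic
variation bounded by $V=C$. For such a martingale, Freedman's inequality
\cite[Lemma 2.1]{vdG} gives
\[
\bP\big(|\la v,(M_s-K_s)\mathsf m\ra|\ge R\big)\le2\exp\Big(-\frac{R^2}{2(V+bR)}\Big).
\]
The probability vanishes unless $R\le2|\mathsf m|\le C\sqrt n$, and in that range
$bR\le C$. So it is at most $2e^{-cR^2}$ for all $R$.
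\end{proof}

\begin{thebibliography}{BDMMS}

\bibitem[B07]{B07} C. Bernardin, \emph{Hydrodynamics for a system of harmonic
oscillators perturbed by a conservative noise}, Stochastic Process. Appl. 117
(2007).

\bibitem[BKLL]{BKLL} C. Bernardin, V. Kannan, J. L. Lebowitz, J. Lukkarinen,
\emph{Harmonic systems with bulk noises}, J. Stat. Phys. 146 (2012);
arXiv:1110.5432.

\bibitem[BDMMS]{BDMMS} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot,
C. Schmeiser, \emph{Hypocoercivity without confinement}, Pure Appl. Anal. 2
(2020).

\bibitem[BY]{BY} P. Bourgade, H.-T. Yau, \emph{The eigenvector moment flow and
local quantum unique ergodicity}, Comm. Math. Phys. 350 (2017); arXiv:1312.1301.

\bibitem[DMS]{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, \emph{Hypocoercivity for
linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[EK]{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov Processes:
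Characterization and Convergence}, Wiley, 1986.

\bibitem[GKR]{GKR} C. Giardin\`a, J. Kurchan, F. Redig, \emph{Duality and exact
correlations for a model of heat conduction}, J. Math. Phys. 48 (2007).

\bibitem[GHM]{GHM} P. Gon\c calves, K. Hayashi, J. P. Mangi, \emph{Stochastic
oscillators out of equilibrium: scaling limits and correlation estimates},
arXiv:2505.10256.

\bibitem[GPV]{GPV} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan,
\emph{Nonlinear diffusion limit for a system with nearest neighbor interactions},
Comm. Math. Phys. 118 (1988).

\bibitem[KOS18]{KOS18} T. Komorowski, S. Olla, M. Simon, \emph{Macroscopic
evolution of mechanical and thermal energy in a harmonic chain with random flip of
velocities}, Kinet. Relat. Models 11 (2018); arXiv:1609.02413.

\bibitem[KOS26]{KOS26} T. Komorowski, S. Olla, M. Simon, \emph{The hydrodynamic
limit for the energy transport in a stochastically perturbed harmonic chain of
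oscillators}, arXiv:2609.11229.

\bibitem[L14]{L14} J. Lukkarinen, \emph{Thermalization in harmonic particle chains
with velocity flips}, J. Stat. Phys. 155 (2014); arXiv:1308.4901.

\bibitem[LMN]{LMN} J. Lukkarinen, M. Marcozzi, A. Nota, \emph{Harmonic chain with
velocity flips: thermalization and kinetic theory}, J. Stat. Phys. 165 (2016);
arXiv:1604.08135.

\bibitem[MY]{MY} J. Marcinek, H.-T. Yau, \emph{High dimensional normality of noisy
eigenvectors}, Comm. Math. Phys. 395 (2022); arXiv:2005.08425.

\bibitem[MR]{MR} C. Marinelli, M. R\"ockner, \emph{On maximal inequalities for
purely discontinuous martingales in infinite dimensions}, S\'eminaire de
Probabilit\'es XLVI, Lecture Notes in Math. 2123, Springer, 2014.

\bibitem[S13]{S13} M. Simon, \emph{Hydrodynamic limit for the velocity-flip
model}, Stochastic Process. Appl. 123 (2013); arXiv:1206.2227.

\bibitem[vdG]{vdG} S. van de Geer, \emph{Exponential inequalities for martingales,
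with application to maximum likelihood estimation for counting processes}, Ann.
Statist. 23 (1995).

\bibitem[Yau]{Yau} H.-T. Yau, \emph{Relative entropy and hydrodynamics of
Ginzburg--Landau models}, Lett. Math. Phys. 22 (1991).

\end{thebibliography}

\end{document}
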